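\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\Eb}[1]{E^\bullet(#1)}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\wQ}{\widetilde{Q}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}

\begin{document}

\title[Weak lumping without irreducibility]{Weak lumping of random walks on left cosets without irreducibility}
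\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a subgroup of a finite group $G$, and let $(X_t)$ be the random walk on $G$ with initial distribution $\alpha$ and step distribution $w$. Crane, Guti\'errez, Russell and Wildon determined when the cosets $X_tH$ form a time-homogeneous Markov chain, under the hypothesis that the support of $w$ generates $G$. We solve the problem for all $\alpha$ and $w$: every such chain is a relabelling of a $G$-invariant chain on the cosets of a subgroup of $H$, and is described by an idempotent of that subgroup. This determines all the weights, initial distributions and transition matrices that occur. We then drop time-homogeneity, by showing that a Markovian function of a finite chain without transient states has periodic transition probabilities after a bounded delay. Finally we extend the characterisation to compact groups, under a regularity condition that cannot be omitted, and to countable groups with $H$ finite, when the support of $w$ generates a group as a semigroup.
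\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a finite group $G$, a subgroup $H$, and probability measures $\alpha$ and $w$ on $G$. Let $X_0,g_1,g_2,\ldots$ be independent, with $X_0\sim\alpha$ and $g_i\sim w$. The \emph{left-invariant random walk} $\MC(\alpha,w)$ with \emph{weight} $w$ is the process $X_t=X_0g_1\cdots g_t$. An observer sees only the left cosets $Y_t=X_tH$. For example, if $G$ permutes a deck of cards and $H$ fixes the top position, then $Y_t$ is the top card after $t$ shuffles.

\begin{definition}
The walk $\MC(\alpha,w)$ \emph{lumps weakly} to $G/H$ if $(Y_t)_{t\ge0}$ is a time-homogeneous Markov chain. The weight $w$ \emph{lumps weakly} if this happens for at least one $\alpha$.
\end{definition}

Throughout we write
\[ K=\langle\supp w\rangle,\qquad T=H\cap K,\qquad A=(\supp\alpha)K .\]
Thus $A$ is the set of states that the walk can visit. Crane, Guti\'errez, Russell and Wildon \cite[Theorem 1.2]{CGRW} characterised weak lumping for \emph{irreducible} weights, those with $K=G$. They showed in \cite[\S1.3]{CGRW} that their theorem fails when $K\ne G$, because the set of admissible $\alpha$ need not be convex, and they set this case aside for future work.

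In this paper we
\begin{enumerate}
\item characterise weak lumping for every pair $(\alpha,w)$ (Theorem~\ref{thm:main} and Corollaries~\ref{cor:weights}--\ref{cor:matrices});
\item characterise when $(Y_t)$ is a Markov chain at all, homogeneous or not (Theorem~\ref{thm:inhom});
\item extend the first characterisation to compact and to countable groups (Theorems~\ref{thm:compact} and~\ref{thm:countable}).
\end{enumerate}

\subsection{Main results}
As in \cite{CGRW}, measures on $G$ are regarded as elements of $\C[G]$. For a subgroup $S$, let $\eta_S$ be the uniform distribution on $S$, and let $\Eb{S}$ be the set of idempotents $e\in\C[S]$ with $\eta_Se=\eta_S$.

\begin{theorem}[Characterisation of weak lumping for arbitrary weights]\label{thm:main}
The walk $\MC(\alpha,w)$ lumps weakly to $G/H$ if and only if there are a subgroup $S\le H$ and an idempotent $e\in\Eb{S}$ such that
\begin{enumerate}
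\item[(i)] $\alpha e=\alpha$;
\item[(ii)] $ew(1-e)=0$;
\item[(iii)] $(e-\eta_S)w\eta_S=0$;
\item[(iv)] any two elements of $A$ in the same left coset of $H$ are in the same left coset of $S$.
\end{enumerate}
When these hold, the conditional distribution of $X_t$ given $Y_0,\ldots,Y_t$ lies in $\C[G]e$.
\end{theorem}

If $w$ is irreducible then $A=G$, so (iv) forces $S=H$, and we recover \cite[Theorem 1.2]{CGRW}. In general, (i)--(iii) say that $(X_tS)$ is a Markov chain with a $G$-invariant transition matrix, and (iv) says that $X_tH$ is a relabelling of $X_tS$.

There is a canonical choice of $S$. Let $\Omega=KH/H$ be the $K$-orbit of the point $H\in G/H$. Define a $K$-invariant stochastic matrix on $\Omega$ by
\[ Q_w(kH,k'H)=(\eta_Tw)(k^{-1}k'H)\qquad(k,k'\in K), \]
and set
\begin{equation}\label{eq:N}
N_w=\{g\in G: g\Omega=\Omega\text{ and $g$ preserves }Q_w\},\qquad S_w=N_w\cap H .
\end{equation}
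We shall see that if $w$ lumps weakly then there is one idempotent $e_w\in\Eb{S_w}$ such that the pair $(S_w,e_w)$ serves in Theorem~\ref{thm:main} for every admissible $\alpha$.

Our first corollary shows that whether a weight lumps weakly is decided inside $K$.

\begin{corollary}[Weights]\label{cor:weights}
The following are equivalent:
\begin{enumerate}
\item[(a)] $w$ lumps weakly to $G/H$;
\item[(b)] $\MC(\eta_K,w)$ lumps weakly to $G/H$;
\item[(c)] $ew(1-e)=0$ and $(e-\eta_T)w\eta_T=0$ for some $e\in\Eb{T}$.
\end{enumerate}
\end{corollary}

The initial distributions do depend on $G$. Call a set $\cP$ of left cosets of $N_w$ a \emph{packing} if the translates $a\Omega$, for $aN_w\in\cP$, are pairwise disjoint. Let $\Delta(\cP)$ be the polytope of probability vectors in $\C[G]e_w$ supported on $\bigcup\cP$.

\begin{corollary}[Initial distributions]\label{cor:initial}
Suppose that $w$ lumps weakly, and let $I_w$ be the set of $\alpha$ for which $\MC(\alpha,w)$ lumps weakly. Then $I_w$ is the union of the polytopes $\Delta(\cP)$ over the maximal packings $\cP$. These polytopes are distinct, and are precisely the maximal convex subsets of $I_w$. Moreover
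\[ I_w\text{ is convex}\iff\eta_G\in I_w\iff S_w=H. \]
\end{corollary}

\begin{corollary}[Transition matrices]\label{cor:matrices}
Let $Q$ be a stochastic matrix indexed by a non-empty set $\Sigma\subseteq G/H$. The following are equivalent:
\begin{enumerate}
\item[(a)] for some $\alpha$ and $w$, the process $(Y_t)$ is a Markov chain with transition matrix $Q$, and $\Sigma$ is the set of states that it can visit;
\item[(b)] there are a subgroup $L\le G$ and an irreducible $L$-invariant stochastic matrix $R$ on $LH/H$ such that $\Sigma$ is a disjoint union of translates of $LH/H$, and $Q$ is block diagonal with the corresponding translates of $R$ as its blocks.
\end{enumerate}
\end{corollary}

An observer gains nothing from remembering the past as soon as $(Y_t)$ is a Markov chain, even an inhomogeneous one. To treat this case, let $d$ be the period of the walk, and let $K_j$ be the union of the supports of the $w^n$ with $n\equiv j \pmod d$. Let $r\ge0$ be least such that $\C[G]w^r=\C[G]w^{r+1}$.

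\begin{theorem}[Time-inhomogeneous lumping]\label{thm:inhom}
The process $(Y_t)_{t\ge0}$ is a Markov chain, not necessarily time-homogeneous, if and only if $(Y_0,\ldots,Y_r)$ is a Markov chain and there are $S\le H$ and $e\in\Eb{S}$ satisfying \textup{(ii)}, \textup{(iii)} and
\begin{enumerate}
\item[(i$'$)] the conditional distribution of $X_r$ given $Y_0,\ldots,Y_r$ always lies in $\C[G]e$;
\item[(iv$'$)] for each $j$, any two elements of $(\supp\alpha)K_j$ in the same left coset of $H$ are in the same left coset of $S$.
\end{enumerate}
The transition probabilities at times $t\ge r$ then depend only on $t$ modulo $d$.
\end{theorem}

In particular, if $w$ is aperiodic and invertible in $\C[G]$, as it is when $w(1)>\frac12$, then $(Y_t)$ is time-homogeneous whenever it is Markov. The key step, Proposition~\ref{prop:periodic}, holds for all finite Markov chains without transient states.

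Now let $G$ be a compact metrizable group, $H$ a closed subgroup, and $\alpha$, $w$ Borel probability measures. Here $K$ is the closed subgroup generated by $\supp w$, and $\eta_S$ is Haar measure. Weak lumping means that $(Y_t)$ is Markov with a Borel transition kernel independent of $t$. The role of $\C[S]$ is taken by $\prod_{V\in\Irr(S)}\End(V)$; see \S\ref{sec:background}.

\begin{theorem}[Compact groups]\label{thm:compact}
Suppose that a closed subgroup $S\le H$ and $e\in\Eb{S}$ satisfy \textup{(i)--(iii)} and
\begin{enumerate}
\item[(iv)] there is a Borel map $\iota:G/H\to G/S$ such that $\iota(Y_t)=X_tS$ almost surely, for every $t$.
\end{enumerate}
Then $\MC(\alpha,w)$ lumps weakly to $G/H$. Conversely, suppose that $\MC(\alpha,w)$ lumps weakly and that either
\begin{enumerate}
\item[(R1)] $(Y_t)$ has a transition kernel that is weakly continuous on $AH/H$, or
\item[(R2)] $\alpha$ is absolutely continuous with respect to $\alpha\eta_K$.
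\end{enumerate}
Then \textup{(i)--(iv)} hold with $S=S_w$ and some $e\in\Eb{S_w}$.
\end{theorem}

Condition (R2) holds if $\alpha$ is stationary or has a density with respect to Haar measure on $G$. Both conditions are automatic for finite groups.

On infinite discrete groups Theorem~\ref{thm:main} is false as it stands, but only condition (iv) has to change.

\begin{theorem}[Countable groups]\label{thm:countable}
Let $G$ be countable and $H$ finite. Suppose that the semigroup generated by $\supp w$ is a group $K$. Then $\MC(\alpha,w)$ lumps weakly to $G/H$ if and only if there are $S\le H$ and $e\in\Eb{S}$ satisfying \textup{(i)--(iii)} in $\ell^1(G)$ and
\begin{enumerate}
\item[(iv$^*$)] there is a function $p$ on $G/S$ such that $\P[X_tS=u\mid Y_0,\ldots,Y_t]=p(u)$ for every $t$ and every coset $u\subseteq Y_t$.
\end{enumerate}
One may take $S=S_w$.
\end{theorem}

Condition (iv$^*$) says that the second projection $G/S\to G/H$ is an exact lumping, in the language of \cite{CGRW}. If $K=G$ then $S_w=H$ and (iv$^*$) is vacuous. So the criterion of \cite{CGRW} holds unchanged for irreducible walks on every countable group, provided that $H$ is finite.

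Example~\ref{ex:dihedral} shows that (iv$^*$) cannot be replaced by (iv), and that the converse in Theorem~\ref{thm:compact} fails if both (R1) and (R2) are dropped. We give no characterisation for compact groups when neither condition holds, or for countable groups outside the hypotheses of Theorem~\ref{thm:countable}.

\subsection{Examples: shuffles that do not mix the deck}\label{subsec:examples}
Let $G=\Sym_n$ act on the positions in a deck, with products read from left to right, and let $H$ fix the top position $1$.

\subsubsection*{Cutting a packet}
Fix $2\le m\le n$ and let $w=\frac12\bigl(1+(1,2,\ldots,m)\bigr)$. Then $Q_w$ is the lazy walk on a directed $m$-cycle, so $S_w=\Sym_{\{m+1,\ldots,n\}}$ and $N_w=K\times S_w$. Since $S_w$ commutes with $w$, conditions (i)--(iii) hold with $e=1$. A coset of $N_w$ records the top $m$ cards and their cyclic order. Hence $\MC(\alpha,w)$ lumps weakly if and only if, for any two decks in $\supp\alpha$, the top $m$ cards either form disjoint sets or form the same set in the same cyclic order. With $k=\lfloor n/m\rfloor$, the set $I_w$ has $n!/\bigl(m^k\,k!\,(n-km)!\bigr)$ maximal convex subsets.

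\subsubsection*{Cancellation between cosets}
One might hope to apply the irreducible theory to each coset of $K$ separately. This does not work. Take $n=4$ and $w=(1,2)(3,4)\,\eta_{\langle(2,3,4)\rangle}$, so that $K$ is the alternating group. The shuffle brings the second card to the top and then rotates the other three at random. From time $1$ onwards the top card moves uniformly to one of the other three cards, whatever the past. So $(Y_t)$ is always Markov, and it is homogeneous exactly when the second card at time $0$ is uniform given the top card. This holds for
\[ \alpha=\tfrac13\bigl(1+(2,3)+(2,4)\bigr), \]
but it fails for $\alpha$ conditioned on either coset of $K$. Here $S_w=H$ is strictly larger than $T$.

\subsection{Earlier work}
The closest work is \cite{CGRW}. Conditions (i)--(iii) with $S=H$, and the use of induced ideals, are due to its authors. Our Corollaries~\ref{cor:weights}, \ref{cor:initial} and~\ref{cor:matrices} extend their Corollary~1.6 and Theorems~1.7 and~1.11. Their Example~2.1 is a periodic inhomogeneous lumping of the kind classified by Theorem~\ref{thm:inhom}. Strong lumping on cosets and double cosets was characterised by Britnell and Wildon \cite{BW}.

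For general finite chains, Rubino and Sericola \cite{RS} and Gurvits and Ledoux \cite{GL} gave finite tests for weak lumping. The test in \cite{GL} allows reducible chains, so it decides any single pair $(\alpha,w)$, but it does not give the structure described above. Abdel-Moneim and Leysieffer \cite{AL} related the lumps of a reducible chain to its closed classes, and our packings are in the same spirit. The recent paper \cite{CHR} concerns couplings of chains with a common lumping. We know of no earlier statement of Proposition~\ref{prop:periodic}.

Condition (iv$^*$) goes back to Rogers and Pitman \cite{RP}, and Example~\ref{ex:dihedral} is a discrete relative of their results on Brownian motion with drift. The proof of Proposition~\ref{prop:invariant} uses the idea behind Mackey's imprimitivity theorem \cite{Mackey}.

\subsection{Outline}
Background is collected in \S\ref{sec:background}. In \S\ref{sec:invariant} we characterise lumpings with an invariant kernel. In \S\ref{sec:characterisation} we reduce the general case to this one, proving Theorems~\ref{thm:main} and~\ref{thm:compact}. The corollaries are proved in \S\ref{sec:corollaries} and Theorem~\ref{thm:inhom} in \S\ref{sec:inhom}. In \S\ref{sec:countable} we prove Theorem~\ref{thm:countable}, by an elementary argument that also gives a second proof of Theorem~\ref{thm:main}.

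\section{Background on walks on compact groups}\label{sec:background}

In \S\S\ref{sec:background}--\ref{sec:characterisation} the group $G$ is compact and metrizable, and all subgroups are closed. This includes the finite case.

\subsection{Representations}
Representations are continuous, unitary and finite-dimensional; see \cite[Chapters 5 and 6]{Folland}. Let $\cA(G)=\prod_{V\in\Irr(G)}\End(V)$, which is $\C[G]$ when $G$ is finite. An element of $\cA(G)$ acts on every representation of $G$, and commutes with all $G$-homomorphisms. A measure $\beta$ acts as $\int g\,d\beta(g)$. This embeds the measures in $\cA(G)$ and turns convolution into multiplication.

Every irreducible representation of a subgroup $S$ occurs in the restriction of a representation of $G$, so restriction embeds $\cA(S)$ in $\cA(G)$. The measure $\eta_S$ acts on $V$ as the projection onto the fixed space $V^S$. We let $\Eb{S}$ be the set of idempotents $e\in\cA(S)$ that act as $1$ on the trivial representation. Equivalently, $e\eta_S=\eta_Se=\eta_S$.

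For $v\in V$ and $\xi\in V^*$ put $m_{\xi,v}(x)=\xi(xv)$. For a measure $\beta$ put $P_\beta f(x)=\int f(xg)\,d\beta(g)$. Then
\[ P_\beta m_{\xi,v}=m_{\xi,\beta v},\qquad \int m_{\xi,v}\,d\beta=\xi(\beta v). \]
Let $\mathcal{R}_S$ be the span of the $m_{\xi,v}$ with $v\in V^S$, over all $V$. By the Peter--Weyl theorem it is a dense subalgebra of $C(G/S)$.

\begin{lemma}[Kawada and It\^o \cite{KI}]\label{lem:cesaro}
The averages $\frac1n\sum_{t<n}w^t$ converge weakly to $\eta_K$.
\end{lemma}

\begin{proof}
On each representation they converge to the orthogonal projection onto the fixed space of the contraction $w$. By strict convexity of the norm, a vector fixed by $w$ is fixed by $\supp w$, and so by $K$. Matrix coefficients span a dense subspace of $C(G)$.
\end{proof}

\subsection{The canonical subgroup}
For $k\in K$, let $Q_w(kH,\cdot)$ be the law of $kgH$, where $g\sim\eta_Tw$. This is a continuous $K$-invariant kernel on $\Omega=KH/H$. If $X_0\sim\eta_K$, then $Y_0$ has the $K$-invariant distribution $m$ on $\Omega$, and $Y_1$ has conditional law $Q_w(Y_0,\cdot)$. In particular $m$ is stationary for $Q_w$.

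Define $N_w$ and $S_w$ by \eqref{eq:N}. We have $K\le N_w$, and $K$ is transitive on $\Omega$, so $N_w=KS_w$. For $x\in G$ let $Q^x$ be the translate of $Q_w$ to $x\Omega$; it depends only on $xN_w$. Let $\rho$ be the law of the $Q_w$-chain started at $H$. Then $x\rho$ is the law of the $Q^x$-chain started at $xH$.

\begin{lemma}\label{lem:canonical}
Write $N=N_w$ and $S=S_w$.
\begin{enumerate}
\item[(a)] We have $x\rho=x'\rho$ if and only if $xS=x'S$.
\item[(b)] There is a $G$-invariant kernel $\wQ$ on $G/S$ such that $\wQ(xS,\cdot)$ is the law of $xgS$ for $g\sim\eta_Tw$. For each $x$, the natural map $xN/S\to x\Omega$ is a bijection carrying $\wQ$ to $Q^x$.
\end{enumerate}
Both statements also hold in the setting of Theorem~\ref{thm:countable}.
\end{lemma}

\begin{proof}
(a) Clearly $S$ fixes $\rho$. Conversely, let $h$ fix $\rho$. Then $h$ fixes the starting point, so $h\in H$. In the discrete case $Q_w$ is irreducible, so $\rho$ determines $\Omega$ and $Q_w$, and hence $h\in S$.

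In the compact case, $\rho$ is the image of the walk with weight $\eta_Tw$ started at $1$, and the support of this weight generates $K$. By Lemma~\ref{lem:cesaro}, the Ces\`aro means of the laws of consecutive pairs under $\rho$ converge to $m(dy)Q_w(y,dz)$. So $h$ fixes this measure. It therefore preserves $\Omega=\supp m$, and it preserves $Q_w$ almost everywhere, hence everywhere by continuity.

(b) The map $N/S\to\Omega$ is an $N$-equivariant bijection taking the law of $gS$ to $Q_w(H,\cdot)$. The latter is $S$-invariant, so the former is too. Thus $\wQ$ is well defined, and the rest follows by translation.
\end{proof}

\section{Lumpings with an invariant kernel}\label{sec:invariant}

The $G$-invariant kernels on $G/S$ correspond to the probability measures $q$ on $G$ with $q=\eta_Sq\eta_S$: the step from $xS$ is to $xgS$, where $g\sim q$.

\begin{proposition}\label{prop:invariant}
Let $S$ be a subgroup of $G$. The process $(X_tS)$ is a Markov chain with a $G$-invariant kernel if and only if some $e\in\Eb{S}$ satisfies \textup{(i)--(iii)}. The kernel is then given by $\eta_Sw\eta_S$, and $e$ may be chosen to depend only on $w$ and $S$.
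\end{proposition}

\begin{proof}
Given $q$ as above, let $B_q$ be the smallest space of functions on $G$ that contains $(P_w-P_q)\mathcal{R}_S$ and is closed under $P_w$ and under multiplication by $\mathcal{R}_S$. It is spanned by the functions
\[ f_0P_w\bigl(f_1P_w(\cdots P_w(f_n(P_w-P_q)f)\cdots)\bigr)\qquad(n\ge0,\ f_0,\ldots,f_n,f\in\mathcal{R}_S). \]
The integral of this function against $\alpha$ is
\[ \E\bigl[f_0(X_0)\cdots f_n(X_n)\bigl(f(X_{n+1})-P_qf(X_n)\bigr)\bigr]. \]
By density, $(X_tS)$ is Markov with the kernel given by $q$ if and only if $\alpha$ annihilates $B_q$.

Suppose that $e$ satisfies (i)--(iii), and put $q=\eta_Sw\eta_S$. Let $B$ be the span of the $m_{\xi,v}$ with $ev=0$. By (i), $\alpha$ annihilates $B$. By (ii), $B$ is closed under $P_w$. If $v'\in V'$ is fixed by $S$, then $e(w-q)v'=0$ by (iii), so $B\supseteq(P_w-P_q)\mathcal{R}_S$. For such $v'$ the map $v\mapsto v\otimes v'$ is an $S$-homomorphism, so it commutes with $e$. Since $m_{\xi,v}m_{\xi',v'}=m_{\xi\otimes\xi',v\otimes v'}$, it follows that $B$ is closed under multiplication by $\mathcal{R}_S$. Hence $B_q\subseteq B$, and $\alpha$ annihilates $B_q$.

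Conversely, suppose that $\alpha$ annihilates $B_q$ for some $q$. For each representation $V$ of $G$ set
\[ U(V)=\{v\in V: m_{\xi,v}\in B_q\text{ for all }\xi\in V^*\}. \]
Let $\theta:V\to V'$ be an $S$-homomorphism. If $(v_i)$ and $(\xi_i)$ are dual bases of $V$ and $V^*$, then
\[ \xi'(x\theta v)=\sum_i\xi'(x\theta x^{-1}v_i)\,\xi_i(xv). \]
The first factor in each term is a matrix coefficient of $\Hom(V,V')$ at the $S$-fixed vector $\theta$, so it lies in $\mathcal{R}_S$. Hence $\theta U(V)\subseteq U(V')$. The same holds for the adjoint of $\theta$. Therefore the orthogonal projections $e_V$ with kernels $U(V)$ commute with all $S$-homomorphisms.

In particular $e_V$ preserves every $S$-submodule of $V$, and its action on an irreducible $S$-module does not depend on how that module is embedded. So the $e_V$ are the actions of a single idempotent $e\in\cA(S)$.

Since $\alpha$ annihilates $B_q$, we have $\alpha U(V)=0$, which is (i). On the trivial representation $\alpha$ acts as $1$, so $e\in\Eb{S}$. The inclusion $wU(V)\subseteq U(V)$ is (ii). The inclusion $(w-q)V^S\subseteq U(V)$ gives $ew\eta_S=eq=q$. Multiplying on the left by $\eta_S$ gives $q=\eta_Sw\eta_S$, and (iii) follows. Finally $e$ was constructed from $w$, $S$ and $q$ alone, and $q$ is determined by $w$ and $S$.
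\end{proof}

When $S=S_w$ we write $e_w$ for the idempotent just constructed.

\section{A characterisation of weak lumping}\label{sec:characterisation}

In the next two lemmas we assume that $(Y_t)$ is Markov with kernel $Q$, and that either $Q$ is as in (R1) or (R2) holds. Let $Q_y$ be the law of the $Q$-chain started at $y$. Let $\mu$ be the law of the coset process of $\MC(\eta_K,w)$.

The walk conditioned on a coset of $K$ need not lump weakly, as we saw in \S\ref{subsec:examples}. The first lemma shows that its stationary version does.

\begin{lemma}\label{lem:ergodic}
For $\alpha$-almost every $x$, the measure $x\mu$ is the law of a Markov chain with kernel $Q$.
\end{lemma}

\begin{proof}
Take real functions $f_0,\ldots,f_n,f\in C(G/H)$ and put
\[ D_t=f_0(Y_t)\cdots f_n(Y_{t+n})\bigl(f(Y_{t+n+1})-Qf(Y_{t+n})\bigr). \]
These are bounded martingale differences for the filtration of $(Y_t)$, so their Ces\`aro means tend to $0$ in $L^2$. Let $\psi(x)$ be the expectation of $D_0$ for the walk started at $x$. Conditioning on $X_0$ shows that
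\[ \psi_k:=\frac1k\sum_{t<k}P_w^t\psi\longrightarrow0\quad\text{in }L^2(\alpha). \]

On the other hand $\psi_k\to P_{\eta_K}\psi$ in $\alpha$-probability. Under (R1), $\psi$ is continuous on $A$, and Lemma~\ref{lem:cesaro} gives pointwise convergence there. Under (R2), note that $P_w$ and $P_{\eta_K}$ are contractions of $L^2(\alpha\eta_K)$. Lemma~\ref{lem:cesaro} gives convergence in this space for continuous functions, and so for all functions by density. Absolute continuity then gives convergence in $\alpha$-probability.

Hence $P_{\eta_K}\psi(x)=0$ for $\alpha$-almost every $x$. This number is the expectation of $D_0$ under $x\mu$. Now let $n$ vary, and let the functions range over a countable dense set.
\end{proof}

\begin{lemma}\label{lem:Z}
Let $Z=\{x\in G:Q_{xH}=x\rho\}$. Then $(\alpha\beta)(Z)=1$ for every probability measure $\beta$ on $K$.
\end{lemma}

\begin{proof}
Let $x\in\supp\alpha$ satisfy the conclusion of Lemma~\ref{lem:ergodic}. Comparing the first steps under $x\mu$ shows that $Q=Q^x$ at $xm$-almost every point.

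Under (R1) both kernels are continuous on $x\Omega=\supp xm$, so they agree on all of $x\Omega$. Thus $xK\subseteq Z$, and the lemma follows.

Under (R2) we use that $xm$ is stationary for $Q^x$. From $xm$-almost every starting point, the $Q^x$-chain almost surely avoids the null set where the kernels differ. So $xk\in Z$ for $\eta_K$-almost every $k$, and hence $(\alpha\eta_K)(Z)=1$. Finally $\alpha\beta\ll\alpha\eta_K\beta=\alpha\eta_K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
Suppose that (i)--(iv) hold. By Proposition~\ref{prop:invariant}, $(X_tS)$ is a time-homogeneous Markov chain. By (iv), $X_tS$ and $Y_t$ are functions of each other, by Borel maps independent of $t$. So $(Y_t)$ is also a time-homogeneous Markov chain.

For the converse let $S=S_w$. By Lemma~\ref{lem:canonical}(a), $Z$ is a union of left cosets of $S$, and the natural map from the Borel set $Z/S$ to $G/H$ is injective. An injective Borel map between standard Borel spaces has a Borel image and a Borel inverse \cite[Corollary 15.2]{Kechris}. Extend this inverse to a Borel map $\iota:G/H\to G/S$. By Lemma~\ref{lem:Z} with $\beta=w^t$, we have $X_t\in Z$ almost surely. This proves (iv), and shows that $(X_tS)$ and $(Y_t)$ generate the same filtration up to null sets.

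Given the past of this filtration at time $t$, the law of $X_{t+1}S=\iota(Y_{t+1})$ is the image of $Q(Y_t,\cdot)$ under $\iota$. Since $X_t\in Z$, the measure $Q(Y_t,\cdot)$ is the law of $X_tgH$, where $X_t$ is held fixed and $g\sim\eta_Tw$. By Lemma~\ref{lem:Z} with $\beta=w^t\eta_Tw$, almost surely $X_tg\in Z$, and so $\iota(X_tgH)=X_tgS$. Thus $(X_tS)$ is Markov with the invariant kernel $\wQ$. Proposition~\ref{prop:invariant} now gives (i)--(iii) with $e=e_w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For finite $G$ condition (R2) always holds. The two forms of (iv) agree, because $A$ is the set of states visited with positive probability. So the equivalence is a case of Theorem~\ref{thm:compact}, and we may take $(S,e)=(S_w,e_w)$. For the last statement, $\C[G]e$ contains $\alpha$ by (i) and is closed under right multiplication by $w$ by (ii). It is also closed under restriction to left cosets of $H$, since $e\in\C[H]$.
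\end{proof}

\begin{example}[A walk on the sphere]
Let $G=\mathrm{SO}(3)$, and let $H$ consist of the rotations $h_\phi$ about a fixed axis. Fix $g\in G$ not preserving this axis. Let $w$ be the law of $h_\phi gh_\psi$, where $\phi$ and $\psi$ are independent with densities $(1+\cos\phi)/2\pi$ and $(1+\cos2\psi)/2\pi$. For $e=\frac12(1+h_\pi)$ we have $ew=\eta_Hw$ and $we=w$, so (ii) and (iii) hold with $S=H$. Thus the induced process on the sphere is Markov whenever $\alpha e=\alpha$. Neither $e=1$ (strong lumping) nor $e=\eta_H$ (exact lumping) satisfies both (ii) and (iii).
\end{example}

\section{Weights, initial distributions and transition matrices}\label{sec:corollaries}

In this section and the next, $G$ is finite.

\begin{proof}[Proof of Corollary~\ref{cor:weights}]
If (a) holds, then by Lemma~\ref{lem:ergodic} a translate of $\mu$ is the law of a homogeneous Markov chain. Hence so is $\mu$, which is (b). Given (b), identify $\Omega$ with $K/T$ and apply Theorem~\ref{thm:main} to the groups $T\le K$. There (iv) forces $S=T$, which gives (c). Given (c), conditions (i)--(iv) hold with $S=T$ and $\alpha=\eta_K$, which gives (a).
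\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:initial}]
Write $N=N_w$ and $S=S_w$. Since $w$ lumps weakly, $e_w$ satisfies (ii) and (iii). So $\alpha\in I_w$ if and only if $\alpha\in\C[G]e_w$ and (iv) holds. Two elements in the same coset of $H$ lie in the same coset of $S$ if and only if they lie in the same coset of $N$. Hence (iv) says that for $a,a'\in\supp\alpha$, the sets $a\Omega$ and $a'\Omega$ meet only if $aN=a'N$. In other words, the cosets of $N$ that meet $\supp\alpha$ form a packing. This gives the stated union.

Since $\eta_S\in\C[G]e_w$, the polytope $\Delta(\cP)$ contains the uniform distribution on $\bigcup\cP$. So distinct maximal packings give incomparable polytopes. A non-empty convex subset of $I_w$ has a member whose support contains the supports of all the others, and so it lies in a single $\Delta(\cP)$. This identifies the maximal convex subsets.

Every coset of $N$ belongs to some maximal packing. So $I_w$ is convex if and only if the whole of $G/N$ is a packing. This is condition (iv) for $A=G$, which is equivalent both to $\eta_G\in I_w$ and to $S=H$.
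\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:matrices}]
Given (a), the proof of Theorem~\ref{thm:compact} shows that $Q=Q^a$ on $a\Omega$ for each $a\in\supp\alpha$. By Corollary~\ref{cor:initial} these sets are equal or disjoint. So (b) holds with $L=K$ and $R=Q_w$.

Given (b), put $T=L\cap H$, and define $w(k)=R(H,kH)/|T|$ for $k\in L$ and $w=0$ off $L$. Then $w=\eta_Tw\eta_T$. The support of $w$ generates a subgroup of $L$ that contains $T$ and is transitive on $LH/H$, so $K=L$. Also $Q_w=R$. Write $\Sigma=\bigsqcup_ia_i\Omega$, with blocks $Q^{a_i}$, and let $\alpha$ be uniform on the $a_i$. Then (i)--(iv) hold with $S=T$ and $e=1$, and the lumped chain has transition matrix $Q$.
\end{proof}

\section{Time-inhomogeneous lumping}\label{sec:inhom}

\subsection{Markovian functions of finite chains}

\begin{proposition}\label{prop:periodic}
Let $(X_t)$ be a time-homogeneous Markov chain on a finite set, with initial distribution $\alpha$, transition matrix $P$ and no transient states. Let $d$ be a common multiple of the periods of its classes, and let $r\ge0$ be least such that $P^r$ and $P^{r+1}$ have equal rank. Suppose that $(f(X_t))_{t\ge0}$ is a Markov chain, for some function $f$. Then $W_t=(f(X_t),\,t\bmod d)$, for $t\ge r$, is a time-homogeneous Markov chain.
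\end{proposition}

\begin{proof}
For a word $\gamma=(y_0,\ldots,y_n)$ in the states of $W$, let
\[ \nu_t(\gamma)=\P[(W_t,\ldots,W_{t+n})=\gamma]. \]
Here and below, $t$ runs only over the residue class modulo $d$ specified by the first letter.

\emph{The limit chain.} Along each residue class the law of $X_t$ converges. As there are no transient states, its support is eventually the support of the limit. So $\nu_t(\gamma)$ tends to a limit $\nu(\gamma)$, and there is $t_1$ such that for all $\gamma$ and $t\ge t_1$ we have $\nu_t(\gamma)>0$ if and only if $\nu(\gamma)>0$.

Let $\Sigma=\{y:\nu(y)>0\}$. The transition probabilities $Q_t(x,y)$ of $W$ converge on $\Sigma$ to a stochastic matrix $Q$, for which $\nu$ is a strictly positive invariant measure. Call $(x,y)$ an \emph{edge} if $Q(x,y)>0$. Then every edge lies on a cycle. Write $Q_t(\gamma)=\prod_iQ_{t+i}(y_i,y_{i+1})$ and $Q(\gamma)=\prod_iQ(y_i,y_{i+1})$.

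\emph{The bridges do not depend on time.} For $x\in\Sigma$ and $t\ge t_1$, let $F_t(x)$ be the function $\gamma\mapsto Q_t(\gamma)$ on words starting at $x$. It is a mixture of the laws of $W$ obtained from the finitely many states of $X$, so all these functions lie in one finite-dimensional space. After increasing $t_1$, we may therefore assume that the span of $\{F_t(x):t\ge s\}$ is the same space $E_x$ for all $s\ge t_1$.

For an edge $(x,y)$ define $(D_{xy}F)(y,\ldots)=F(x,y,\ldots)$. Then
\[ D_{xy}F_t(x)=Q_t(x,y)F_{t+1}(y), \]
so $D_{xy}$ maps $E_x$ onto $E_y$. Since every edge lies on a cycle, these maps are bijections. Let $D_\gamma$ be their composite along a path $\gamma$.

Let $\gamma$ and $\gamma'$ be paths of the same length from $x$ to $z$. Then $F_t(x)$ is an eigenvector of $D_{\gamma'}^{-1}D_\gamma$ with eigenvalue $Q_t(\gamma)/Q_t(\gamma')$. There are finitely many eigenvalues, so this ratio equals its limit $Q(\gamma)/Q(\gamma')$ for all large $t$. The corresponding eigenvectors span $E_x$, so $D_{\gamma'}^{-1}D_\gamma$ is a scalar. Hence
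\[ Q_t(\gamma)/Q_t(\gamma')=Q(\gamma)/Q(\gamma')\qquad\text{for all }t\ge t_1 . \]
That is, given $W_t$ and $W_{t+n}$, the path between them is distributed as for the $Q$-chain.

\emph{The transitions do not depend on time.} It follows that for every edge $(x,y)$, every $t\ge t_1$ and every $n\ge1$,
\[ Q_t(x,y)=Q(x,y)\sum_{z:\,Q^n(x,z)>0}\P[W_{t+n}=z\mid W_t=x]\,\frac{Q^{n-1}(y,z)}{Q^n(x,z)} . \]
Apply the convergence theorem for finite irreducible chains to the class of $x$. The numerator and denominator of the fraction approach the same positive multiple of $\nu(z)$, so the fraction tends to $1$ uniformly in $z$ as $n\to\infty$. Hence $Q_t=Q$ for $t\ge t_1$.

\emph{The delay is at most $r$.} We have shown that, for large $t$,
\[ \nu_t(y)=0\quad(y\notin\Sigma),\qquad \nu_t(y_0,\ldots,y_n)=\nu_t(y_0)\,Q(y_0,\ldots,y_n)\quad(y_i\in\Sigma). \]
On each residue class these are fixed linear conditions on $\alpha P^t$. The matrix $P^d$ is invertible on the row space of $P^r$, and its inverse there is a polynomial in $P^d$. So for $t\ge r$ and any $k_0$, the vector $\alpha P^t$ is a linear combination of the $\alpha P^{t+kd}$ with $k\ge k_0$. The conditions therefore hold for all $t\ge r$.
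\end{proof}

\subsection{Proof of Theorem~\ref{thm:inhom}}
Suppose that the stated conditions hold. Conditionally on $Y_0,\ldots,Y_r$, Proposition~\ref{prop:invariant} shows that $(X_tS)_{t\ge r}$ is Markov with the kernel given by $\eta_Sw\eta_S$. By (iv$'$), $X_tS$ is a function of $Y_t$ and $t\bmod d$. So for $t\ge r$ the law of $Y_{t+1}$ given $Y_0,\ldots,Y_t$ depends only on $Y_t$ and $t\bmod d$. Since $(Y_0,\ldots,Y_r)$ is Markov, so is the whole process.

Conversely, suppose that $(Y_t)$ is Markov. Let $\langle c\rangle$ be cyclic of order $d$, and consider the walk $(X_t,c^t)$ on $\widehat G=G\times\langle c\rangle$. It has weight $\widehat w=wc$, and we observe it modulo $H\times1$. The walk on $G$ has no transient states, so Proposition~\ref{prop:periodic} shows that $\MC(\alpha\widehat w^{\,r},\widehat w)$ lumps weakly.

Apply Theorem~\ref{thm:main} to $\widehat G$, with $S=S_{\widehat w}$ and $e=e_{\widehat w}$. As $c$ is central and invertible, conditions (ii) and (iii) for $\widehat w$ are the same as for $w$. The set of visited states is $\bigcup_j(\supp\alpha)K_j\times\{c^j\}$, so (iv) becomes (iv$'$).

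Finally let $\beta$ be the conditional distribution of $X_r$ given any possible values of $Y_0,\ldots,Y_r$. By the Markov property of $(Y_t)$, the walk $\MC(\beta c^r,\widehat w)$ also lumps weakly. Since $e_{\widehat w}$ does not depend on the initial distribution, $\beta\in\C[G]e$. This is (i$'$). \qed

\begin{example}[The initial segment is arbitrary]
Let $G=C_2\wr C_m$ be the lamplighter group of an $m$-cycle. Let $w$ randomise the current lamp and then move one step clockwise. Let $H$ be generated by the other $m-1$ lamps, so that $Y_t$ records the position and the current lamp. The ideal $\C[G]w^k$ has dimension $|G|/2^{\min(k,m)}$, so $r=m$.

Start at a fixed position with any random configuration of lamps. Then $Y_0,\ldots,Y_{m-1}$ read off this configuration, and all later lamp readings are independent fair bits. So the condition on $(Y_0,\ldots,Y_r)$ in Theorem~\ref{thm:inhom} cannot be omitted, and the first $r-1$ transitions may be arbitrarily inhomogeneous.
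\end{example}

\section{Countable groups}\label{sec:countable}

In this section $G$ is countable and $H$ is finite. For $y\in G/H$ let $\pi_y$ denote restriction to $y$, and write $|\beta|$ for the sum of the coefficients of $\beta$. For a path $\gamma=(y_0,\ldots,y_n)$ in $G/H$ and $\beta$ supported on $y_0$, put
\[ \beta M_\gamma=\pi_{y_n}\bigl(\cdots\pi_{y_2}(\pi_{y_1}(\beta w)w)\cdots\bigr). \]
If $X_0\sim\beta$, then $|\beta M_\gamma|$ is the probability that $(Y_t)$ follows $\gamma$.

For a stochastic matrix $Q$ on a subset of $G/H$, let $Q(\gamma)=\prod_iQ(y_i,y_{i+1})$, read as $0$ if $\gamma$ leaves that subset. For $y$ in the subset define the finite-dimensional space
\[ C_y=\{\beta\text{ supported on }y: |\beta M_\gamma|=|\beta|\,Q(\gamma)\text{ for all $\gamma$ starting at }y\}. \]
The following facts are immediate from the definition.
\begin{enumerate}
\item[(C1)] If $\gamma$ runs from $y$ to $z$, then $C_yM_\gamma\subseteq C_z$.
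\item[(C2)] If $(Y_t)$ is Markov with matrix $Q$, then $C_y$ contains the conditional distribution of $X_t$ given any history ending in $Y_t=y$.
\end{enumerate}

\subsection{Invariant kernels}
The first lemma adapts the argument of \cite[\S5]{CGRW}.

\begin{lemma}\label{lem:countableInvariant}
Let $S$ be a finite subgroup. Then $(X_tS)$ is Markov with a $G$-invariant matrix if and only if some $e\in\Eb{S}$ satisfies \textup{(i)--(iii)}. The matrix is then given by $\eta_Sw\eta_S$.
\end{lemma}

\begin{proof}
Suppose that the invariant matrix is given by $q$, and use the notation above with $S$ in place of $H$. Invariance gives $C_{gy}=gC_y$. So $C_S$ is a left ideal $\C[S]e$ for some idempotent $e$, and $C_{xS}=x\C[S]e$. By (C2) this ideal contains a probability vector, and hence it contains $\eta_S$. Thus $e\in\Eb{S}$. Now (C2) at time $0$ gives (i), and (C1) applied to $e$ gives (ii). The definition of $C_S$, for paths of one step, gives $ew\eta_S=q$. Multiplying by $\eta_S$ gives $q=\eta_Sw\eta_S$ and (iii).

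Conversely, (i) and (ii) imply inductively that the conditional distribution $\beta$ of $X_t$ given $X_0S,\ldots,X_tS$ satisfies $\beta e=\beta$. By (iii), $\beta w\eta_S=\beta\eta_Sw\eta_S$, and this depends only on the coset supporting $\beta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:countable}}
Suppose that (i)--(iii) and (iv$^*$) hold. Then $(X_tS)$ is a homogeneous Markov chain, and the law of $X_tS$ given $Y_0,\ldots,Y_t$ is a fixed function of $Y_t$. Hence so is the law of $Y_{t+1}$ given $Y_0,\ldots,Y_t$, as required.

Conversely, let $(Y_t)$ be Markov with matrix $Q$ on $AH/H$. Write $S=S_w$ and $N=N_w$, and fix $y\in AH/H$. Every element of $A$ is visited with positive probability, so by (C2) the space $C_y$ contains a probability vector with support $A\cap y$.

\emph{Step 1: $C_y\eta_T\subseteq C_y$.} The sum of $M_\gamma$ over all loops of length $n$ at $y$ is right multiplication by $\pi_H(w^n)$. By (C1), $C_y$ is therefore closed under right multiplication by $a=\sum_{n\ge0}2^{-n}\pi_H(w^n)$. This element is non-negative with support exactly $T$, so $(a/|a|)^k\to\eta_T$ as $k\to\infty$.

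\emph{Step 2: the walk started at $\eta_T$ lumps to $Q_w$.} For $x\in G$ and a path $\gamma$ from $xH$, put $\rho_x(\gamma)=|x\eta_TM_\gamma|$. This is $0$ if $\gamma$ leaves $x\Omega$. Otherwise the last coset of $\gamma$ meets $xK$ in a single coset $x'T$, and
\[ x\eta_TM_\gamma\eta_T=\rho_x(\gamma)\,x'\eta_T . \]
For paths of one step, $\rho_x=Q^x$.

Among the probability vectors $\beta\in C_y$ that are supported in $A$ and satisfy $\beta\eta_T=\beta$, choose one of minimal support. Any real $\beta'\in C_y$ with $\beta'\eta_T=\beta'$ and $\supp\beta'\subseteq\supp\beta$ is a multiple of $\beta$. Indeed, otherwise some $\beta-s\beta'$ would be non-negative and non-zero, with smaller support.

If the concatenation $\gamma_1\cdots\gamma_k$ is a loop at $y$, then (C1) and Step~1 show that $\beta M_{\gamma_1}\eta_T\cdots M_{\gamma_k}\eta_T$ is such a vector $\beta'$. Comparing total masses,
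\begin{equation}\label{eq:loop}
\beta M_{\gamma_1}\eta_T\cdots M_{\gamma_k}\eta_T=Q(\gamma_1\cdots\gamma_k)\,\beta .
\end{equation}
Fix $x\in\supp\beta$ and compare the masses on $xT$. Cutting a loop into single steps gives
\begin{equation}\label{eq:loopweights}
Q^x(\gamma)=Q(\gamma)\qquad\text{for every loop $\gamma$ at $y$.}
\end{equation}
Now let $\gamma$ be any path in $x\Omega$ from $y$, and choose a path $\delta$ from its end back to $y$ with $Q^x(\delta)>0$. Use \eqref{eq:loop} with $\gamma$ left whole and $\delta$ cut into single steps. This gives
\[ \rho_x(\gamma)Q^x(\delta)=Q(\gamma\delta)=Q^x(\gamma)Q^x(\delta). \]
So $\rho_x(\gamma)=Q^x(\gamma)$. By left-invariance the same holds for every $x\in G$. Together with Step~1, this shows that every probability vector $\beta\in C_y$ satisfies
\begin{equation}\label{eq:mixture}
Q_y=\sum_{x'\in y}\beta(x')\,x'\rho ,
\end{equation}
where $Q_y$ is the law of the $Q$-chain started at $y$.

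\emph{Step 3: the matrices $Q^{x'}$, for $x'\in A\cap y$, agree on loops at $y$.} Keep $x$ as in \eqref{eq:loopweights}. By \eqref{eq:mixture} there is $b>0$ with $Q(\gamma)\ge b\,Q^{x'}(\gamma)$ for all paths $\gamma$ from $y$. Applying this to high powers of a loop $\gamma$ gives $Q^{x'}(\gamma)\le Q^x(\gamma)$. With $h=x'x^{-1}$, this reads $Q^x(h^{-1}\gamma)\le Q^x(\gamma)$ for all loops at $y$. The element $h$ fixes $y$ and so has finite order. Iterating the inequality therefore forces equality.

\emph{Step 4: the distinct laws $x'\rho$, for $x'\in A\cap y$, are linearly independent.} The matrices in Step~3 are irreducible, so they have the same state space $x\Omega$ and the same edges. For a path $\gamma$ from $y$ to $z$ along these edges, the ratio
\[ \phi_{x'}(z)=Q^{x'}(\gamma)/Q^x(\gamma) \]
depends only on $z$, as we see by completing $\gamma$ to a loop. Thus $Q^{x'}(z,z')=Q^x(z,z')\phi_{x'}(z')/\phi_{x'}(z)$.

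Each group $x'Kx'^{-1}$ is transitive on $x\Omega$, and point stabilisers in $G$ are finite. So each has finite index in the setwise stabiliser of $x\Omega$. Their intersection $\Gamma$ therefore has finitely many orbits on $x\Omega$. All the $Q^{x'}$ are $\Gamma$-invariant, so
\[ \phi_{x'}(gz)=\chi_{x'}(g)\phi_{x'}(z)\qquad(g\in\Gamma) \]
for some homomorphism $\chi_{x'}:\Gamma\to\R_{>0}$.

If $\chi_{x'}=\chi_{x''}$, then $\phi_{x''}/\phi_{x'}$ takes finitely many values and is harmonic for $Q^{x'}$. By the maximum principle it is constant, and so $x'\rho=x''\rho$. Thus distinct laws have distinct homomorphisms. Distinct homomorphisms $\Gamma\to\R_{>0}$ are linearly independent, and $\phi_{x'}(gy)=\chi_{x'}(g)$, so the claim follows.

\emph{Step 5: conclusion.} Combine \eqref{eq:mixture}, Step~4 and Lemma~\ref{lem:canonical}(a). All probability vectors in $C_y$ supported in $A$ give the same mass, say $p(u)$, to each coset $u\in G/S$ inside $y$. Doing this for every $y$ and using (C2) proves (iv$^*$).

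Let $u\subseteq y$ and $u'\subseteq z$ be cosets of $S$ lying in one coset of $N$ that meets $A$. Take a probability vector $\beta=\beta\eta_T\in C_y$ supported in $A$. By (C1), $\beta M_{(y,z)}$ gives mass $Q(y,z)p(u')$ to $u'$. The walk stays in its coset of $N$, and the coset in question meets $y$ exactly in $u$. So this mass is also $p(u)\wQ(u,u')$, and
\[ p(u)\wQ(u,u')=Q(y,z)p(u'). \]

Now let $u_0,\ldots,u_n$ be cosets of $S$ in such a coset of $N$, with image $\gamma=(y_0,\ldots,y_n)$ in $G/H$. We have $X_tS=u_t$ for all $t\le n$ exactly when $(Y_t)$ follows $\gamma$ and $X_nS=u_n$. This event has probability
\[ \alpha(y_0)Q(\gamma)p(u_n)=\alpha(y_0)p(u_0)\prod_i\wQ(u_i,u_{i+1})=\alpha(u_0)\prod_i\wQ(u_i,u_{i+1}). \]
So $(X_tS)$ is Markov with the invariant matrix $\wQ$, and Lemma~\ref{lem:countableInvariant} gives (i)--(iii). \qed

\medskip
If $K$ is finite then every $\chi_{x'}$ in Step~4 is trivial, so $A\cap y$ lies in a single coset of $S$. This is condition (iv), and it gives the second proof of Theorem~\ref{thm:main}.

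\subsection{An example: the infinite dihedral group}
The example below shows that non-trivial homomorphisms $\chi_{x'}$ do occur.

\begin{example}\label{ex:dihedral}
Let $G=\langle\sigma,\tau\mid\tau^2=(\sigma\tau)^2=1\rangle$ and $H=\langle\tau\rangle$. Take
\[ \alpha=\tfrac12(1+\tau),\qquad w=\lambda\sigma+(1-\lambda)\sigma^{-1},\qquad \tfrac12<\lambda<1 . \]
Identify $G/H$ with $\mathbb{Z}$. Then $(Y_t)$ is a biased simple random walk multiplied by an independent fair sign. With $\kappa=\sqrt{\lambda/(1-\lambda)}$, a nearest-neighbour path of length $n$ from $0$ to $z$ has probability
\[ \tfrac12\bigl(\lambda(1-\lambda)\bigr)^{n/2}(\kappa^z+\kappa^{-z}). \]
Hence $(Y_t)$ is a time-homogeneous Markov chain.

No pair $(S,e)$ satisfies (i)--(iv). For $S=1$, condition (iv) fails because $Y_0$ does not determine $X_0$. For $S=H$, conditions (i)--(iii) would force the transition probabilities to be those of $\eta_Hw\eta_H$, which equal $\frac12$. But the probability of stepping from $1$ to $2$ is $\lambda^2+(1-\lambda)^2>\frac12$. So (iv$^*$) cannot be replaced by (iv) in Theorem~\ref{thm:countable}.

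Now realise $\sigma$ as an irrational rotation and $\tau$ as a reflection in the compact group $\mathrm{O}(2)$. The lumped process is the same chain, on a countable subset of the circle, and (i)--(iv) fail for the same reasons. So the converse in Theorem~\ref{thm:compact} needs a hypothesis such as (R1) or (R2).
\end{example}

\end{document}
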